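\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathbf J}
\newcommand{\Cyl}{{\rm Cyl}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\s}{\mathfrak s}

\title{On the uniqueness of white noise solutions of the averaged Euler
equations: the critical exponent and the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is concerned with the uniqueness of the motion of a
two-dimensional ideal fluid in statistical equilibrium. We consider the
averaged Euler equations \cite{HMR,Sy}
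\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad
u=K*\omega=\nabla^\perp\Delta^{-1}(1-\alpha^2\Delta)^{-\sigma}\omega,
\end{equation}
in $D=\T^2=(\R/2\pi\mathbb Z)^2$ or $D=\R^2$, with $\alpha>0$. For
$\sigma=0$ these are the Euler equations, and for $\sigma=1$ the
Euler-$\alpha$ equations. Since $\int\omega^2$ is conserved, the law
$\mu$ of white noise (the enstrophy measure) is formally invariant.

For $\sigma=0$ and $D=\T^2$, the infinitesimal invariance of $\mu$ goes
back to \cite{ARH}, and Albeverio and Cruzeiro \cite{AC} constructed a
stationary process with marginals $\mu$ whose paths solve
\eqref{euler}. We refer to \cite{Fl,DFR,FS} for later developments.
Symeonides \cite{Sy} extended the construction to $\sigma>0$, still on
the torus. These solutions are obtained by compactness, which leaves open
whether the state at time $t$ is determined by the initial one. The
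operator version of the question, namely the essential self-adjointness
of the Liouville operator, is studied in \cite{AFe}. Uniqueness is known
in the presence of viscosity and noise \cite{DPD,AFe2}, for finitely
many vortices \cite{Gr}, and for $\sigma=1$ when $\omega$ is a finite
measure \cite{OS}, which white noise is not. To our knowledge, for white
noise solutions of \eqref{euler} it was not known for any value of
$\sigma$. We prove it for all $\sigma\geq1/2$, on the torus and in the
plane.

Let us first explain how \eqref{euler} is understood. In the plane $K$
decays like $1/|x|$, so it is not square integrable and $K*\omega$ is
defined only up to a constant vector. We fix the constant by setting
\begin{equation}\label{defU}
u(x)=\int U(x,y)\,\omega(y)\,dy,\qquad U(x,y):=K(x-y)+k(y),
\end{equation}
where $k$ is obtained from $K$ by a smooth radial cut-off near the
origin. For decaying solutions this only amounts to using a moving frame.
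On the torus we take $k=0$. Then \eqref{euler} becomes an ODE
\begin{equation}\label{ode}
\omega_t=\omega_0+\int_0^t b(\omega_s)\,ds
\end{equation}
in a Hilbert space $E$ of distributions carrying $\mu$. The component of
$b\in L^2(\mu;E)$ along a test function $\phi$ is the double Wiener
integral of $U(x,y)\cdot\nabla\phi(x)$, see Section~\ref{s:not}. The
following terminology is adapted from \cite{AF}.

\begin{definition}[Flows and generalized flows]\label{dflow}
A Borel map $X:\R\times E\to E$ is a \emph{measure preserving $b$-flow} if:
\begin{itemize}
\item[(i)] for $\mu$-a.e.\ $\omega$, the curve $t\mapsto X_t(\omega)$
solves \eqref{ode} with $\omega_0=\omega$;
\item[(ii)] $(X_t)_\#\mu=\mu$ and $X_{t+s}=X_t\circ X_s$ $\mu$-a.e., for
all $s,t\in\R$.
\end{itemize}
A probability measure $\eta$ on $C([0,T];E)$ is an \emph{$L^p$-regular
generalized $b$-flow} if it is concentrated on solutions of \eqref{ode}
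and the law of $\omega_t$ under $\eta$ is $\varrho_t\mu$, with
$\sup_t\|\varrho_t\|_{L^p(\mu)}<\infty$.
\end{definition}

By Fubini's theorem these notions do not depend on the Borel
representative of $b$. The stationary solutions mentioned above
correspond to $\varrho_t=1$. We denote by $L$ the derivative along $b$,
acting on the space $\Cyl$ of smooth cylindrical functions. The densities
of a generalized flow solve the \emph{Liouville equation}
\begin{equation}\label{liouville}
\int f_t\Phi\,d\mu-\int f_s\Phi\,d\mu=\int_s^t\!\!\int f_r\,L\Phi\,d\mu\,dr
\qquad\text{for all $s,t$ and all $\Phi\in\Cyl$.}
\end{equation}
Our main result is the following.

\begin{theorem}[Existence and uniqueness of the white noise flow]\label{main}
Let $D=\T^2$ or $D=\R^2$, $\alpha>0$, $\sigma\geq1/2$ and $1<p<\infty$.
\begin{itemize}
\item[(i)] There is a measure preserving $b$-flow $X$, and the whole
sequence of Galerkin flows $X^N$ of Section~\ref{s:exist} converges to it:
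$$
\lim_{N\to\infty}\int\sup_{|t|\leq T}\|X^N_t-X_t\|_E^2\,d\mu=0\qquad\forall T>0.
$$
\item[(ii)] Every $L^p$-regular generalized $b$-flow is concentrated on
the curves $\omega_t=X_t(\omega_0)$. In particular $X$ is unique.
\item[(iii)] For every $f_0\in L^p(\mu)$, of arbitrary sign,
$f_t=f_0\circ X_{-t}$ is the only solution of \eqref{liouville} starting
from $f_0$ and locally bounded in time with values in $L^p(\mu)$.
\item[(iv)] The operator $iL$ is essentially self-adjoint on $\Cyl$ in
$L^2(\mu)$.
\end{itemize}
\end{theorem}

As a consequence we also show that, on the torus, systems of $N$ vortices
with random intensities of size $N^{-1/2}$ converge in law to $X$, with
no extraction of subsequences.

The exponent $\sigma=1/2$ is critical. The strain produced by the
frequencies of size $n$ is of order $n^{1-2\sigma}$, so for $\sigma=1/2$
all small scales contribute equally, $\nabla u$ is a log-correlated
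distribution, and $u$ is not Lipschitz. We prove nothing for
$0\leq\sigma<1/2$, and in particular we do not settle the problem for the
Euler equations themselves. In the plane there is a second difficulty,
present for every $\sigma$: the averaging has no effect at large scales,
where the interaction is that of the Euler equations, and neither $u$ nor
$\nabla u$ is bounded.

Let us compare our method with the general theory of flows in Wiener
spaces. The theorems of \cite{Cr,BMW} ask for exponential integrability
of the derivative of the field, while \cite{AF} asks for integrability of
the Hilbert--Schmidt norm of its symmetric part. In both cases the field
takes values, up to a linear rotation, in the Cameron--Martin space
$L^2(D)$. Our field does not, and its derivative contains the term
$w\mapsto(K*w)\cdot\nabla\omega$, which does not act on $L^2(D)$ at all.

We measure the derivative in different norms, depending on a
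regularization parameter $n$. For each $n$ we build a finite-dimensional
field which preserves the Gaussian measure and differs from $b$ by
$O(n^{-1/2})$. The symmetric part of its derivative is a Gaussian
matrix whose size is polynomial in $n$. The main estimate of the paper,
Proposition~\ref{commutator}, shows that the variance of this matrix is
$O(\log n)$. Its norm is then $O(\log n)$ by the inequality of
\cite{Ol,Tr}, and errors are amplified at most by $n^{Ct}$. For short
times this loss is smaller than the gain $n^{-1/2}$.

The balance between a logarithmic Lipschitz constant and a polynomial
error is that of Yudovich \cite{Yu}. It was combined with invariant
measures by Bourgain \cite{Bo} and Bourgain and Bulut \cite{BB}. We use
it in a duality argument, as is customary in uniqueness problems for
infinite-dimensional operators \cite{Eb}. The symmetrization of the
nonlinearity is that of \cite{De,Sc,Fl}, and the passage from the
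Liouville equation to the ODE follows \cite{Am,AF}.

In Section~\ref{s:not} we fix the notation. Section~\ref{s:liou} is
devoted to the Liouville equation, Section~\ref{s:flow} to the flow, and
Section~\ref{s:vort} to vortex systems. They all depend on
finite-dimensional estimates, stated in Proposition~\ref{approx} and
proved in Section~\ref{s:fin}.

\section{Notation and preliminary results}\label{s:not}

{\bf Function spaces.} We set $\jb x=(1+|x|^2)^{1/2}$ in the plane and
$\jb x=1$ on the torus, and in both cases
$$\rho(x):=\jb x^{3/2}.$$
In the plane $H=L^2(\R^2)$ and $\D=C_c^\infty(\R^2)$. On the torus $H$ and
$\D$ consist of the $L^2$, respectively smooth, functions with zero mean,
and integrals over frequencies stand for sums. We write $\|\cdot\|$ and
$(\cdot,\cdot)$ for all $L^2$ norms and scalar products on $D$ or
$D\times D$. The letter $n$ denotes an integer $\geq2$, and constants $C$
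never depend on it.

Let $V:=\{\phi\in H:\ \rho\nabla\phi\in H^2(D)\}$. For $\phi,\psi\in V$ we
always write $F=\rho\nabla\phi$, $G=\rho\nabla\psi$, and we define
$$
\J F:=\bigl(F,\nabla F,n^{-1}\nabla^2F\bigr),\qquad
(\phi,\psi)_n:=(\J F,\J G),\qquad\|\phi\|_n:=\|\J F\|.
$$
These norms decrease with $n$; the one with $n=2$ is denoted by
$\|\cdot\|_V$. We have
\begin{equation}\label{hardy}
\|\jb x^{1/2}\phi\|+\|\nabla\phi\|\leq C\|F\|\leq C\|\phi\|_n.
\end{equation}
On the torus this is Poincar\'e's inequality. In the plane it follows from
$\phi(x)=-\int_1^\infty x\cdot\nabla\phi(tx)\,dt$ and Minkowski's
inequality. Hence $V$ is a Hilbert space compactly embedded in $H$, and
truncation and mollification show that $\D$ is dense in $V$.

The norm $\|\J F\|$ corresponds to the Fourier weight
$w_n(q)=1+|q|^2+n^{-2}|q|^4$, and
\begin{equation}\label{wn}
\int\frac{dq}{w_n(q)}\leq C\log n,\qquad\int\frac{|q|\,dq}{w_n(q)}\leq Cn .
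\end{equation}
Thus $|F(x)|^2\leq C\log n\,\|\J F\|^2$ and
$|F(x+h)-F(x)|^2\leq Cn|h|\,\|\J F\|^2$. By Bessel's inequality, if
$(\phi_i)$ is orthonormal for $(\cdot,\cdot)_n$ and
$F_i=\rho\nabla\phi_i$, then
\begin{equation}\label{bessel}
\sum_i|F_i(x)|^2\leq C\log n,\qquad\sum_i|F_i(x+h)-F_i(x)|^2\leq Cn|h|.
\end{equation}

\smallskip\noindent
{\bf The kernel.} The only property of $K$ that we use is the
decomposition $K=K^0+K^1$, where $K^0,K^1$ are odd and divergence-free,
$K^0$ is supported in the unit ball and smooth outside the origin, $K^1$
is smooth, and
\begin{equation}\label{K}
|\nabla^jK^0(z)|\leq C_j|z|^{-j},\qquad|\nabla^jK^1(z)|\leq C_j\jb z^{-1-j}
\qquad\forall j\geq0.
\end{equation}
In \eqref{defU} we take $k=K^1$ in the plane.

Let us check \eqref{K} for $\sigma\geq1/2$. The kernel $g$ of
$(1-\alpha^2\Delta)^{-\sigma}$ in $\R^2$ is radial and decays rapidly
with all its derivatives. Its symbol has order at most $-1$, so
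$|\nabla^jg(z)|\leq C_j|z|^{-1-j}$, see \cite[Chapter VI, \S4]{St}. Since
$$
K(z)=\frac{z^\perp}{2\pi|z|^2}\int_{|x|\leq|z|}g(x)\,dx,
$$
a radial cut-off gives the decomposition. On the torus we keep the same
$K^0$; the remainder has rapidly decreasing Fourier coefficients, so it
is smooth.

From \eqref{K} we get
\begin{equation}\label{Khat}
|\widehat{K^0}(\xi)|\leq C(1+|\xi|)^{-2},\qquad|\xi|\,|\widehat{K^1}(\xi)|\leq C.
\end{equation}
Indeed, it suffices to cut the kernels smoothly at $|z|=1/|\xi|$, to bound
the inner part in $L^1$, and to integrate by parts three times in the
outer part.

Let $\zeta$ be a radial mollifier supported in the unit ball and
$\zeta_R(x)=R^2\zeta(Rx)$. We set
$$
K^0_n:=\zeta_n*K^0,\qquad K_n:=K^0_n+K^1,\qquad U_n(x,y):=K_n(x-y)+k(y),
$$
and $U_\infty:=U$. The field $K_n^0$ is odd, divergence-free, uniformly
bounded and supported in $\{|z|\leq2\}$. With
$\kappa(z):=(|z|+1/n)^{-1}\chi_{\{|z|\leq2\}}$, we have
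\begin{equation}\label{Kn}
|\nabla^jK_n^0|\leq C_j\kappa^j\ \ (j\geq1),\qquad
\|\kappa\|_{L^1}\leq C,\qquad\|\kappa\|^2\leq C\log n,\qquad
\|K-K_n\|\leq\frac Cn,
\end{equation}
the last bound being a consequence of \eqref{Khat}. Moreover
$|U_n(x,y)|\leq C\jb x\jb y^{-2}$ if $\jb y\geq4\jb x$, because $K^1$ is
odd, while $|U_n(x,y)|\leq C(\jb{x-y}^{-1}+\jb y^{-1})$ everywhere.
Therefore
\begin{equation}\label{Ubound}
\int(\jb x+\jb y)^{1/2}|U_n(x,y)|^2\,dy\leq C\jb x^{3/4},\qquad 2\leq n\leq\infty.
\end{equation}

\smallskip\noindent
{\bf The vector field.} For $2\leq n\leq\infty$ and $\phi\in V$ we define
$$
Q_n\phi(x,y):=\tfrac12\bigl[U_n(x,y)\cdot\nabla\phi(x)+U_n(y,x)\cdot\nabla\phi(y)\bigr],
\qquad Q:=Q_\infty .
$$
By \eqref{bessel} and \eqref{Ubound}, $Q_n$ is a Hilbert--Schmidt operator
from $V$ to $H\otimes H$. Since ${\rm div}_xU_n=0$,
\begin{equation}\label{cubic}
(Q_n\phi,\phi\otimes\phi)=0\qquad\forall\phi\in V.
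\end{equation}

Let $E$ be the dual of the Hilbert space
$E^*:=\{\phi\in H:\jb x^3\phi\in H^3(D)\}\subset V$. The inclusion
$E^*\subset H$ is Hilbert--Schmidt, so $E$ carries the centered Gaussian
measure $\mu$ with $\int\omega(\phi)^2d\mu=\|\phi\|^2$. As usual,
$\omega(\phi)$ is defined $\mu$-a.e.\ for every $\phi\in H$. The double
Wiener integral $I_2$ is the linear map on symmetric kernels determined by
$I_2(\phi\otimes\phi)=\omega(\phi)^2-\|\phi\|^2$. It satisfies (see
\cite[Chapter 1]{Nu})
\begin{equation}\label{hyper}
\|I_2(h)\|_{L^2(\mu)}=\sqrt2\,\|h\|,\qquad
\|I_2(h)\|_{L^q(\mu)}\leq C_q\|h\|\quad(q<\infty).
\end{equation}
Since $Q$ is Hilbert--Schmidt, the formula $b(\omega)(\phi):=I_2(Q\phi)$,
$\phi\in E^*$, defines $b\in L^2(\mu;E)$. No counterterm is hidden here:
if $\omega$ is replaced by $\zeta_R*\omega$, the mean of
$\int\omega\,u\cdot\nabla\phi\,dx$ vanishes, because $K$ is odd and
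${\rm div}\,k=0$.

The space $\Cyl$ consists of the functions
$\Phi(\omega)=\varphi(\omega(\psi_1),\dots,\omega(\psi_m))$, with
$\psi_a\in\D$ and $\varphi$ smooth and bounded with all its derivatives.
For such $\Phi$,
$$
L\Phi:=\sum_{a=1}^m\partial_a\varphi\bigl(\omega(\psi_1),\dots,\omega(\psi_m)\bigr)\,I_2(Q\psi_a).
$$

\smallskip\noindent
{\bf Galerkin fields.} Let $W\subset V$ be finite-dimensional, let $(e_i)$
be a basis of $W$ orthonormal in $H$, and let $P$ be the orthogonal
projection of $H$ on $W$. The law of $P\omega:=\sum_i\omega(e_i)e_i$ is
the standard Gaussian $\gamma_W$. The \emph{Galerkin field of $Q_n$ on
$W$} is
$$
B(z):=\sum_{i,j,l}\beta_{ijl}(z^jz^l-\delta_{jl})e_i,\qquad
\beta_{ijl}:=(Q_ne_i,e_j\otimes e_l),\qquad z=\sum_iz^ie_i .
$$
For $\phi\in W$ we have $(B(P\omega),\phi)=I_2((P\otimes P)Q_n\phi)$, which
is the conditional expectation of $I_2(Q_n\phi)$ given $P\omega$.

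\begin{lemma}\label{galerkin}
The flow of $B$ is global and preserves $\gamma_W$. The operator $L$ is
skew-symmetric on $\Cyl$ in $L^2(\mu)$.
\end{lemma}
\begin{proof}
By \eqref{cubic}, $(B(z),z)=-\sum_{i,l}\beta_{lii}z^l$ is linear in $z$,
so solutions do not blow up. Polarizing \eqref{cubic} we get
$2\beta_{iil}+\beta_{lii}=0$, whence
$$
{\rm div}\,B(z)-(B(z),z)=\sum_{i,l}(2\beta_{iil}+\beta_{lii})z^l=0 .
$$
This is the invariance of $\gamma_W$. Taking $n=\infty$ and $W$ containing
the $\psi_a$'s, and conditioning on $P\omega$, we obtain
$\int L\Phi\,d\mu=0$. Since $L$ is a derivation, it is skew-symmetric.
\end{proof}

\section{Well posedness of the Liouville equation}\label{s:liou}

\begin{theorem}[Conservation of the norm]\label{norm}
Let $1<p<\infty$, let $I$ be an interval, and let $(f_t)_{t\in I}$ be a
solution of \eqref{liouville}, locally bounded in $L^p(\mu)$. Then
$\|f_t\|_{L^p(\mu)}$ is constant. In particular $f$ is determined by its
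value at one time. Furthermore, $(1\pm L)\Cyl$ are dense in $L^2(\mu)$, so
that $iL$ is essentially self-adjoint.
\end{theorem}

We shall test the equation with functions transported by the flows of the
next proposition, whose proof is given in Section~\ref{s:fin}.

\begin{proposition}[Finite-dimensional approximation]\label{approx}
There are a constant $C_0$ and finite-dimensional spaces $W_n\subset V$,
$n\geq2$, with the following properties. Let $P_n$ be the orthogonal
projection of $H$ on $W_n$, let $B_n$ be the Galerkin field of $Q_n$ on
$W_n$, and let $A_n(z)$ be the transpose of $\nabla B_n(z)$ with respect
to $(\cdot,\cdot)$.
\begin{itemize}
\item[(a)] For all $\phi\in V$, $\|P_n\phi\|_n\leq\|\phi\|_V$ and
$P_n\phi\to\phi$ in $H$.
\item[(b)] If $(\phi_i)$ is a basis of $W_n$ orthonormal for
$(\cdot,\cdot)_n$, then
$$\sum_i\|Q\phi_i-(P_n\otimes P_n)Q_n\phi_i\|^2\leq C_0/n.$$
\item[(c)] There is a continuous $\Gamma_n:W_n\to[0,\infty)$ such that
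$$
2|(A_n(z)\phi,\phi)_n|\leq\Gamma_n(z)\|\phi\|_n^2\quad\forall z,\phi\in W_n,
\qquad\int e^{\Gamma_n}\,d\gamma_{W_n}\leq n^{C_0}.
$$
\end{itemize}
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{norm}.}
Fix $s,t\in I$ with $|t-s|\leq\tau:=\min\{1/p',1/(2C_0)\}$, where $p'$ is
the dual exponent, and fix
$\Phi=\varphi(\omega(\psi_1),\dots,\omega(\psi_m))\in\Cyl$. In this proof
constants may depend on $p$ and $\Phi$. Let $Z^n$ be the flow of $B_n$
and, for $r$ between $s$ and $t$, set
$$
\Psi_r(z):=\varphi\bigl((Z^n_{t-r}(z),\psi_1),\dots,(Z^n_{t-r}(z),\psi_m)\bigr),
\qquad z\in W_n .
$$
Then $\partial_r\Psi_r+(B_n,\nabla\Psi_r)=0$, where $\nabla\Psi_r(z)\in W_n$
is the gradient with respect to $(\cdot,\cdot)$.

\smallskip\noindent
{\bf Step 1.} (Gradient bound). By (a), $\|\nabla\Psi_t\|_n\leq C$. Along
a trajectory $z(r)$ of $B_n$, the vector $\phi(r)=\nabla\Psi_r(z(r))$
solves $\dot\phi=-A_n(z(r))\phi$. Hence (c) and Gronwall's lemma give
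$$
\|\nabla\Psi_r(z)\|_n\leq C\exp\Bigl(\frac12\Bigl|\int_0^{t-r}\Gamma_n(Z^n_\theta(z))\,d\theta\Bigr|\Bigr).
$$
We apply Jensen's inequality in $\theta$ and use the invariance of
$\gamma_{W_n}$. Since $p'\tau\leq1$, we obtain
\begin{equation}\label{grad}
\int\|\nabla\Psi_r\|_n^{2p'}\,d\gamma_{W_n}\leq C\int e^{p'\tau\Gamma_n}\,d\gamma_{W_n}
\leq Cn^{C_0p'\tau}\leq C\bigl(n^{1/4}\bigr)^{2p'}.
\end{equation}

\smallskip\noindent
{\bf Step 2.} (Duality). By the density of $\D$ in $V$, the continuity of
$Q$ and \eqref{hyper}, equation \eqref{liouville} holds also for
cylindrical functions built on elements of $V$. Approximating by sums of
products, we may use test functions which depend smoothly on
$(r,P_n\omega)$ and have compact support in the second variable. We choose
$\Psi_r(z)\chi(z/R)$, with $\chi$ a cut-off function, and let
$R\to\infty$; this is allowed by \eqref{grad} and the boundedness of
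$\Psi$. Expanding $\nabla\Psi_r$ in the basis $(\phi_i)$ of (b), we get
$$
\Bigl|\int f_t\Psi_t(P_n\omega)\,d\mu-\int f_s\Psi_s(P_n\omega)\,d\mu\Bigr|
\leq\Bigl|\int_s^t\!\!\int|f_r|\,\|\nabla\Psi_r(P_n\omega)\|_n\,\mathcal R_n\,d\mu\,dr\Bigr|,
$$
where $\mathcal R_n^2:=\sum_iI_2\bigl(Q\phi_i-(P_n\otimes P_n)Q_n\phi_i\bigr)^2$.
By Minkowski's inequality, \eqref{hyper} and (b), we have
$\|\mathcal R_n\|_{L^{2p'}(\mu)}\leq Cn^{-1/2}$. H\"older's inequality and
\eqref{grad} then show that the right hand side is $O(n^{-1/4})$.

\smallskip\noindent
{\bf Step 3.} (Conclusion). By (a), $\Psi_t(P_n\omega)\to\Phi$ in
$L^{p'}(\mu)$, and by Lemma~\ref{galerkin} the functions
$\Psi_s(P_n\omega)$ and $\Psi_t(P_n\omega)$ have the same law. Therefore
$$
\Bigl|\int f_t\Phi\,d\mu\Bigr|\leq\|f_s\|_{L^p(\mu)}\|\Phi\|_{L^{p'}(\mu)}.
$$
Since $\Cyl$ is dense in $L^{p'}(\mu)$ and $\tau$ does not depend on
$\Phi$, we get $\|f_t\|_{L^p(\mu)}\leq\|f_s\|_{L^p(\mu)}$ whenever
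$|t-s|\leq\tau$. So the norm is constant, and uniqueness follows by
linearity. Finally, if $f\in L^2(\mu)$ is orthogonal to $(1\mp L)\Cyl$,
then $e^{\pm t}f$ solves \eqref{liouville}, which forces $f=0$. \qed

\section{Existence, uniqueness and stability of the flow}\label{s:flow}

In this section we complete the proof of Theorem~\ref{main}, part (iv)
being already contained in Theorem~\ref{norm}.

\subsection{Stability and existence}\label{s:exist}

\begin{theorem}[Stability]\label{stab}
Let $b_N\to b$ in $L^2(\mu;E)$ and let $X^N$ be measure preserving
$b_N$-flows. Then $X^N$ converges in $L^2(\mu;C([-T,T];E))$, for all $T$,
to a measure preserving $b$-flow.
\end{theorem}
\begin{proof}
By Theorem~\ref{norm}, the closure $\bar L$ of $L$ generates a group
$\mathcal U_t$ of isometries of $L^2(\mu)$. The operators
$\mathcal U^N_t\Phi:=\Phi\circ X^N_t$ form a strongly continuous group of
isometries as well. By the chain rule, its generator $L_N$ acts on $\Cyl$
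as the derivative along $b_N$. Thus, for $\Phi\in\Cyl$,
$$
(1\pm L_N)^{-1}(1\pm L)\Phi-\Phi=\pm(1\pm L_N)^{-1}(L-L_N)\Phi\to0 .
$$
Since $(1\pm L)\Cyl$ are dense, $(1\pm L_N)^{-1}\to(1\pm\bar L)^{-1}$
strongly. By Trotter's theorem \cite[Theorem IX.2.16]{Ka},
$\mathcal U^N_t\to\mathcal U_t$ strongly for all $t$. The same holds for
the componentwise action on $L^2(\mu;E)$.

It follows that $b_N\circ X^N_s=\mathcal U^N_sb_N$ converges to
$\mathcal U_sb$ in $L^2(\mu;E)$, boundedly in $s$. By \eqref{ode},
$(X^N)$ is a Cauchy sequence in $L^2(\mu;C([-T,T];E))$. Its limit $X$
satisfies $(X_t)_\#\mu=\mu$, and $\mathcal U_t\Phi=\Phi\circ X_t$ for
$\Phi\in\Cyl$, hence for all $\Phi\in L^2(\mu)$. In particular
$\mathcal U_sb=b\circ X_s$, so $X$ solves \eqref{ode}. The group property
of $X$ follows from that of $\mathcal U$, applied to the identity map of
$E$.
\end{proof}

To prove Theorem~\ref{main}(i), choose an orthonormal basis of $H$ which
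is also an orthogonal basis of $E^*$; on the torus we take the real
Fourier basis. Let $\Pi_N$ be the projection on the first $N$ vectors,
which is orthogonal also in $E$. Let $B$ be the Galerkin field of $Q$ on
their span, and $Z$ its flow. By Lemma~\ref{galerkin},
$$
X^N_t(\omega):=Z_t(\Pi_N\omega)+\omega-\Pi_N\omega
$$
is a measure preserving flow of
$b_N:=B(\Pi_N\omega)=\Pi_N\E(b\,|\,\Pi_N\omega)$. By martingale
convergence $b_N\to b$ in $L^2(\mu;E)$, and Theorem~\ref{stab} applies.

\subsection{Uniqueness}

If $f_0\in L^p(\mu)$, then
$\int(f_0\circ X_{-t})\Phi\,d\mu=\int f_0\,\Phi\circ X_t\,d\mu$. The chain
rule shows that $f_0\circ X_{-t}$ solves \eqref{liouville}, and
Theorem~\ref{main}(iii) follows from Theorem~\ref{norm}.

To prove (ii) we localize in the initial datum, as in \cite{Am,AF}. Let
$\eta$ be an $L^p$-regular generalized $b$-flow and let $h:E\to[0,1]$ be
Borel. The image of $h(\omega_0)\eta$ under the evaluation at time $t$ is
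$f_t\mu$, with $0\leq f_t\leq\varrho_t$ and $f_0=h\varrho_0$. By the chain
rule $f$ solves \eqref{liouville}, so $f_t=f_0\circ X_{-t}$. This means
that
$$
\int h(\omega_0)\Phi(\omega_t)\,d\eta=\int h(\omega_0)\Phi(X_t(\omega_0))\,d\eta
$$
for all bounded Borel $\Phi$. Hence $(\omega_0,\omega_t)$ and
$(\omega_0,X_t(\omega_0))$ have the same law, and $\omega_t=X_t(\omega_0)$
$\eta$-a.s. Both sides are continuous in $t$, so the exceptional set can
be chosen independent of $t$. The same argument applies to negative
times, and the proof of Theorem~\ref{main} is complete.

\section{An application to systems of vortices}\label{s:vort}

Let $D=\T^2$, and let $\xi_i$, $x_i(0)$ be independent random variables,
uniformly distributed in $\{-1,1\}$ and in $\T^2$ respectively. We
consider
$$
\dot x_i=\frac{2\pi}{\sqrt N}\sum_{j\neq i}\xi_jK(x_i-x_j),\qquad
\omega^N_t(\phi):=\frac{2\pi}{\sqrt N}\sum_{i=1}^N\xi_i\phi(x_i(t)).
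$$
For fixed signs, the vector field on $(\T^2)^N$ is bounded,
divergence-free and of class $W^{1,1}$. By \cite{DL} it has an a.e.\
defined flow preserving the Lebesgue measure. For the Euler equations,
Flandoli \cite{Fl} proved that systems of this kind converge along
subsequences to white noise solutions. Combining his argument with
Theorem~\ref{main} we can identify the limit.

\begin{theorem}
If $\sigma\geq1/2$, the law of $\omega^N$ in $C([0,T];E)$ converges weakly
to the law of $t\mapsto X_t(\omega)$ under $\mu$.
\end{theorem}
\begin{proof}
For symmetric $h\in H\otimes H$ set
$\Sigma^N_t(h):=\frac{4\pi^2}N\sum_{i\neq j}\xi_i\xi_jh(x_i(t),x_j(t))$.
Then $\frac d{dt}\omega^N_t(\phi)=\Sigma^N_t(Q\phi)$, and by stationarity
$$
\E\,\omega_t^N(\phi)^2=\|\phi\|^2,\qquad\E\,\Sigma^N_t(h)^2\leq2\|h\|^2 .
$$
Let $(\psi_a)$ be an orthonormal basis of $E^*$. We can choose
$m_a\to\infty$ with $\sum_am_a(\|\psi_a\|^2+\|Q\psi_a\|^2)<\infty$. Then
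$\sum_am_a\|\omega^N(\psi_a)\|^2_{H^1(0,T)}$ has bounded expectation, which
gives tightness. Let $\eta$ be a limit point. By the central limit theorem
its time marginals are equal to $\mu$.

If $h$ is a finite linear combination of kernels $\psi\otimes\psi$ with
$\psi\in\D$, then $I_2(h)$ is a continuous polynomial on $E$. By the law
of large numbers, $\Sigma_t^N(h)-I_2(h)(\omega^N_t)\to0$ in $L^2$,
uniformly in $t$. Consequently, for $\phi\in E^*$,
$$
\int1\wedge\Bigl|\omega_t(\phi)-\omega_0(\phi)-\int_0^tI_2(h)(\omega_s)\,ds\Bigr|\,d\eta
\leq\sqrt2\,t\,\|Q\phi-h\|.
$$
Letting $h\to Q\phi$ we see that $\eta$ is a generalized $b$-flow with
$\varrho_t=1$, and we conclude by Theorem~\ref{main}(ii).
\end{proof}

\section{Finite-dimensional estimates}\label{s:fin}

Here we prove Proposition~\ref{approx}. The integer $n$ is fixed
throughout, and we write $W$, $P$ for $W_n$, $P_n$.

\subsection{Choice of the subspace and consistency}

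Since $V$ is dense and compactly embedded in $H$, there is an orthonormal
basis $(e_i)$ of $H$ which is an orthogonal basis of
$(V,(\cdot,\cdot)_n)$. We set
$$
\Lambda:=n^{21},\qquad W:={\rm span}\{e_i:\ \|e_i\|_n\leq\Lambda\}.
$$
Then $P$ is orthogonal for both scalar products, and
$\|\phi-P\phi\|\leq\Lambda^{-1}\|\phi\|_n$ for $\phi\in V$. This proves
(a). Moreover
\begin{equation}\label{dim}
\dim W\leq C\Lambda^6 .
\end{equation}
Indeed, for $\delta>0$ cover the ball of radius $(\Lambda/\delta)^2$, or
the torus, by $O((\Lambda/\delta)^6)$ disjoint squares of side at most
$\delta/\Lambda$. If $\phi\in W$ has zero mean on each square,
Poincar\'e's inequality and \eqref{hardy} give
$\|\phi\|\leq C\delta\Lambda^{-1}\|\phi\|_n\leq C\delta\|\phi\|$. For a
small fixed $\delta$ this forces $\phi=0$.

We turn to (b). By \eqref{bessel}, \eqref{Kn} and the integrability of
$\rho^{-2}$,
$$
\sum_i\|Q\phi_i-Q_n\phi_i\|^2\leq\|K-K_n\|^2\sum_i\|\nabla\phi_i\|^2\leq Cn^{-2}\log n .
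$$
It remains to bound $\sum_i\|(1-P\otimes P)q_i\|^2$, where
$q_i(x,y):=\rho(x)^{-1}U_n(x,y)\cdot F_i(x)$, since $Q_n\phi_i$ is the
symmetrization of $q_i$.

Let $R\geq1$, and let $\chi_R$ be a standard cut-off function equal to $1$
on $\{|x|\leq R\}$; on the torus $\chi_R=1$ and the tail terms below are
absent. For $f\in H$ we have $\|\chi_R(\zeta_R*f)\|_n\leq CR^5\|f\|$, so
\begin{equation}\label{proj}
\|f-Pf\|\leq\|f\|_{L^2(|x|\geq R)}+\|f-\zeta_R*f\|+CR^5\Lambda^{-1}\|f\|.
\end{equation}
We regard $\mathbf q=(q_i)$ as an $\ell^2$-valued function on $D\times D$.
By \eqref{K}, \eqref{Kn} and \eqref{Ubound}, the function
$\rho(x)^{-1}U_n(x,y)$ is bounded in $L^2(D\times D)$, and its squared
$H^1$ norm is at most $C\log n$. Together with \eqref{bessel} and
\eqref{Ubound}, this gives
$$
\|\mathbf q\|^2\leq C\log n,\qquad
\|\mathbf q\|^2_{L^2(|x|+|y|\geq R)}\leq\frac{C\log n}{\sqrt R},\qquad
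\|\mathbf q(\cdot+h)-\mathbf q\|^2\leq Cn|h|
$$
for $h\in\R^4$, $|h|\leq1$. Applying \eqref{proj} in each of the two
variables, we get
$$
\sum_i\|(1-P\otimes P)q_i\|^2\leq Cn\bigl(R^{-1/2}+R^{10}\Lambda^{-2}\bigr).
$$
The choice $R=n^4$ proves (b).

\subsection{The symmetric part of the derivative}

For $y\in D$ and $\phi,\psi\in\D$ we set
$$
T_y\phi:=2Q_n\phi(\cdot,y),\qquad
\s_y(\phi,\psi):=(T_y\phi,\psi)_n+(\phi,T_y\psi)_n .
$$

\begin{proposition}[Variance estimate]\label{commutator}
The forms $\s_y$ extend continuously to $V\times V$, and
$$
\int\sup_{\|\psi\|_n\leq1}|\s_y(\phi,\psi)|^2\,dy\leq C\log n\,\|\phi\|_n^2\qquad\forall\phi\in V.
$$
\end{proposition}
\begin{proof}
All derivatives, including $\J$, act on the variable $x$, and $\nabla K$
is the matrix $(\partial_iK_j)$.

\smallskip\noindent
{\bf Step 1.} (Decomposition). Since $K_n$ is odd,
$$
T_y\phi(x)=U_n(x,y)\cdot\nabla\phi(x)+[k(x)-K_n(x-y)]\cdot\nabla\phi(y).
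$$
Set $M:=\nabla K_n^0$ and $r(x,y):=\rho(x)/\rho(y)$. We differentiate, using
the symmetry of $\nabla^2\phi$, and multiply by $\rho(x)$:
\begin{equation}\label{split}
\rho\nabla T_y\phi=(U_n\cdot\nabla)F(x)+aF(x)+M(x-y)\bigl(F(x)-F(y)\bigr)+c\,F(y).
\end{equation}
Here
\begin{align*}
a(x,y)&:=\nabla K^1(x-y)-\bigl(U_n(x,y)\cdot\nabla\log\rho(x)\bigr){\rm Id},\\
c(x,y)&:=(1-r)M(x-y)-\nabla K^1(x-y)+e(x,y),\\
e(x,y)&:=r\,[\nabla k(x)-\nabla K^1(x-y)]+\nabla K^1(x-y).
\end{align*}
Let $\theta(x,y):=\kappa(x-y)+\jb{x-y}^{-2}+\jb x^{-1}|U_n(x,y)|$. By
\eqref{Kn} and \eqref{Ubound},
\begin{equation}\label{theta}
\sup_x\int\theta(x,y)^2\,dy\leq C\log n .
\end{equation}
Since $\kappa\leq n$ and the derivatives of $\log\rho$ are
$O(\jb x^{-1})$, we have
$$
|\nabla U_n|+n^{-1}|\nabla^2U_n|+|\J a|+|M(x-y)|+n^{-1}|\nabla M(x-y)|\leq C\theta .
$$
We apply $\J$ to \eqref{split}. With $h:=\J M$, Leibniz's rule gives
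$$
\J(\rho\nabla T_y\phi)=(U_n\cdot\nabla)\J F+h(x-y)\bigl(F(x)-F(y)\bigr)+(\J c)F(y)
+O\bigl(\theta\,|\J F|\bigr).
$$
The first term loses a derivative, but it cancels in $\s_y$ because
${\rm div}_xU_n=0$. Hence
$$
\s_y(\phi,\psi)=\mathfrak a_y(F,G)+\mathfrak b_y(F,G)+\mathfrak b_y(G,F)
+\mathfrak c_y(F,G)+\mathfrak c_y(G,F),
$$
where $|\mathfrak a_y(F,G)|\leq C\int\theta\,|\J F|\,|\J G|\,dx$ and
\begin{align*}
\mathfrak b_y(F,G)&:=\int h(z)\bigl(F(y+z)-F(y)\bigr)\cdot\J G(y+z)\,dz,\\
\mathfrak c_y(F,G)&:=\int\J c(x,y)F(y)\cdot\J G(x)\,dx.
\end{align*}
For fixed $n$ these forms are bounded on $H^2\times H^2$ (for
$\mathfrak c_y$, see \eqref{c1} below), which gives the extension to $V$.
We now estimate the five terms, with suprema taken over all $G\in H^2$
such that $\|\J G\|\leq1$. For the first one, \eqref{theta} gives
$$
\int\sup_G|\mathfrak a_y(F,G)|^2\,dy\leq C\iint\theta^2|\J F|^2\,dx\,dy\leq C\log n\,\|\J F\|^2 .
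$$

\smallskip\noindent
{\bf Step 2.} (Small scales). By \eqref{Kn} and \eqref{Khat},
\begin{equation}\label{h}
|z|\,|h(z)|\leq C\kappa(z),\qquad
|\hat h(\xi)|\leq C\bigl(|\xi|+|\xi|^2+n^{-1}|\xi|^3\bigr)\frac{|\hat\zeta(\xi/n)|}{(1+|\xi|)^2}\leq C .
\end{equation}
The first bound and the inequality
$\|F(\cdot+z)-F\|\leq|z|\,\|\nabla F\|$ give
$$
\int\sup_G|\mathfrak b_y(F,G)|^2\,dy\leq\iint|h(z)|^2|F(y+z)-F(y)|^2\,dz\,dy
\leq C\log n\,\|\nabla F\|^2 .
$$
For $\mathfrak b_y(G,F)$ we write $G(y+z)-G(y)$ as a constant multiple of
$\int\hat G(q)e^{iq\cdot y}(e^{iq\cdot z}-1)\,dq$. The Cauchy--Schwarz
inequality with weight $w_n$ yields
$$
\sup_G|\mathfrak b_y(G,F)|^2\leq C\int\Bigl|\int(e^{iq\cdot z}-1)\,h(z)^T\J F(y+z)\,dz\Bigr|^2\frac{dq}{w_n(q)} .
$$
For each $q$, the inner integral is a Fourier multiplier applied to
$\J F$, with symbol bounded by $2\sup|\hat h|$. We integrate in $y$ and
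use Plancherel's theorem, \eqref{h} and \eqref{wn}, to obtain
$$
\int\sup_G|\mathfrak b_y(G,F)|^2\,dy\leq C\log n\,\|\J F\|^2 .
$$

\smallskip\noindent
{\bf Step 3.} (Large scales). We claim that
\begin{equation}\label{e}
|\J e(x,y)|\leq C\jb x^{-1/2}\jb{x-y}^{-1}\jb y^{-1/2}.
\end{equation}
On the torus $e=0$. In the plane $k=K^1$, and we distinguish three cases,
recalling that $|\nabla^jr|\leq C_jr/\jb x$ for $j\geq1$.
\begin{itemize}
\item If $\jb x\geq4\jb y$, then $\jb{x-y}$ is comparable to $\jb x$. The
square bracket in the definition of $e$ and its derivatives are
$O(\jb y\jb x^{-3})$, by the mean value theorem. So
$|\J e|\leq C\jb x^{-3/2}\jb y^{-1/2}$.
\item If $\jb y\geq4\jb x$, then $\jb{x-y}$ is comparable to $\jb y$. The
bracket and its derivatives are $O(\jb x^{-2})$, so
$|\J e|\leq C\jb x^{-1/2}\jb y^{-3/2}$.
\item Otherwise $\jb x$ and $\jb y$ are comparable, $\jb{x-y}\leq C\jb x$
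and $|\J(1-r)|\leq C\jb{x-y}/\jb x$. Writing
$e=r\nabla K^1(x)+(1-r)\nabla K^1(x-y)$, we get
$|\J e|\leq C\jb x^{-1}\jb{x-y}^{-1}$.
\end{itemize}
This proves \eqref{e}. Furthermore $|1-r|\leq C|x-y|$ for $|x-y|\leq2$, so
that
$$
\bigl|\J[(1-r)M(x-y)]\bigr|\leq C\kappa(x-y).
$$
These two bounds and \eqref{K} imply
\begin{equation}\label{c1}
\sup_y\int|\J c(x,y)|^2\,dx\leq C\log n .
\end{equation}
They also imply that $\J c$ is the kernel of an operator on $L^2(D)$ whose
norm is bounded independently of $n$. For the first part of $c$ this
follows from $\|\kappa\|_{L^1}\leq C$. For the second it follows from
\eqref{Khat} and the integrability of $\nabla^2K^1$ and $\nabla^3K^1$.
For the third we use \eqref{e} and Schur's test with the function
$|x|^{-1}$, since by scaling
$$
\int_{\R^2}|x|^{-1/2}|x-y|^{-1}|y|^{-1/2}\,|y|^{-1}\,dy=C|x|^{-1},\qquad C<\infty.
$$
Now \eqref{c1} gives
$\int\sup_G|\mathfrak c_y(F,G)|^2dy\leq C\log n\,\|F\|^2$. Finally
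$|G(y)|^2\leq C\log n$, so
$$
\int\sup_G|\mathfrak c_y(G,F)|^2\,dy\leq C\log n\int\Bigl|\int\J c(x,y)^T\J F(x)\,dx\Bigr|^2dy
\leq C\log n\,\|\J F\|^2 .
$$
This concludes the proof.
\end{proof}

\subsection{Exponential integrability}

It remains to prove (c). For $z\in W$ we set
$$
T^z\phi:=\int T_y\phi\;z(y)\,dy,\qquad\s^z(\phi,\psi):=\int\s_y(\phi,\psi)\,z(y)\,dy .
$$
The operator $T^z$ maps $V$ into $H$, and $A_n(z)=PT^z$ on $W$ by the
definition of the Galerkin field. By Proposition~\ref{commutator} the form
$\s^z$ is bounded on $V$, and $\s^z(\phi,\phi)=2(T^z\phi,\phi)_n$ for
$\phi\in\D$. Since $T^z$ is unbounded on $V$, the following identity
requires an argument.

\begin{lemma}\label{virial}
For $z,\phi\in W$ we have $2(A_n(z)\phi,\phi)_n=\s^z(\phi,\phi)$.
\end{lemma}
\begin{proof}
In this proof bounds may depend on $n$ and $z$. We write
$T^z\phi=v\cdot\nabla\phi+R\phi$, with
$$
v(x):=\int U_n(x,y)z(y)\,dy,\qquad R\phi(x):=\int U_n(y,x)\cdot\nabla\phi(y)\,z(y)\,dy .
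$$
We have $\rho(x)\nabla_xU_n(y,x)=\rho(y)[c(x,y)-M(x-y)]$. So, by
\eqref{Ubound} and \eqref{c1}, the components of $U_n(y,\cdot)/\rho(y)$
are bounded in $V$, uniformly in $y$. As $|F||z|\in L^1(D)$, the operator
$R$ is bounded on $V$. Consequently the quadratic form
$$
\mathfrak v(\phi):=\s^z(\phi,\phi)-2(R\phi,\phi)_n
$$
is bounded on $V$, and it equals $2(v\cdot\nabla\phi,\phi)_n$ on $\D$.

The field $v$ is smooth and divergence-free, and $|v|/\jb x$ is bounded by
\eqref{Ubound}. Its flow $Y_t$ is therefore global and preserves the
Lebesgue measure. For $\phi\in\D$,
$$
\|\phi\circ Y_t\|_n^2=\|\phi\|_n^2+\int_0^t\mathfrak v(\phi\circ Y_s)\,ds .
$$
By Gronwall's lemma and density, composition with $Y_t$ is a strongly
continuous group on $V$, and the identity holds for all $\phi\in V$.

Now let $\phi\in W$ and $\phi_t:=\phi\circ Y_t+tR\phi$. As $t\to0$,
$$
\|\phi_t\|_n^2=\|\phi\|_n^2+t\,\s^z(\phi,\phi)+o(t).
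$$
On the other hand $\phi_t=\phi+tT^z\phi+o(t)$ in $H$, and $W$ has finite
dimension, so
$$
\|P\phi_t\|_n^2=\|\phi\|_n^2+2t(PT^z\phi,\phi)_n+o(t).
$$
Since $\|P\phi_t\|_n\leq\|\phi_t\|_n$ for both signs of $t$, the two
linear terms coincide.
\end{proof}

Let $S(z)$ be the symmetric operator on $(W,(\cdot,\cdot)_n)$ which
represents $\s^z$, and let $\Gamma_n(z)$ be its operator norm. The first
inequality in (c) follows from Lemma~\ref{virial}. Under $\gamma_W$ we
have $S(z)=\sum_jg_jS_j$, where the sum runs over the $e_j\in W$,
$S_j:=S(e_j)$, and the $g_j$ are independent standard Gaussians. If
$(\phi_i)$ is as in (b) and $\phi\in W$, two applications of Bessel's
inequality give
$$
\sum_j\|S_j\phi\|_n^2=\sum_{i,j}\Bigl|\int\s_y(\phi,\phi_i)e_j(y)\,dy\Bigr|^2
\leq\int\sum_i|\s_y(\phi,\phi_i)|^2dy
\leq\int\sup_{\|\psi\|_n\leq1}|\s_y(\phi,\psi)|^2dy .
$$
By Proposition~\ref{commutator}, this means that
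$\sum_jS_j^2\leq C\log n\;{\rm Id}$.

We finally use the inequality of \cite{Ol} (see also \cite{Tr}), valid for
any finite family of symmetric matrices:
$$
\E\,{\rm tr}\exp\Bigl(\sum_jg_jS_j\Bigr)\leq{\rm tr}\exp\Bigl(\frac12\sum_jS_j^2\Bigr).
$$
Since $e^{\Gamma_n}\leq{\rm tr}\,e^{S}+{\rm tr}\,e^{-S}$, we deduce from
\eqref{dim} that
$$
\int e^{\Gamma_n}\,d\gamma_W\leq2\,(\dim W)\,e^{C\log n}\leq n^{C_0}
$$
for a suitable $C_0$ and all $n\geq2$. This proves (c), and
Proposition~\ref{approx} follows.

\end{document}
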